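\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Spectral optimization for strongly singular star-shaped interactions beyond sharp configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider three-dimensional Schr\"odinger operators with a singular interaction on an equilateral star of $N$ arms, finite or infinite. The star maximizing the principal eigenvalue was known for $N=2,3,4,6,12$, where it solves Thomson's problem. We prove that for $N=5$ the unique maximizer is the triangular bipyramid, whenever the latter has a bound state, and give a stability estimate. For $N=7$ the link with Thomson's problem breaks down: the pentagonal bipyramid is not even a local maximizer. Finally, we find the optimal eigenvalue up to a factor $1+o(1)$ as $N\to\infty$.
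\end{abstract}

\section{Introduction}

Which shape of an attractive interaction binds a particle least? For $\delta$ interactions on planar stars the answer is the equiangular star \cite{EL18}, and the same was recently shown for $\delta'$ interactions \cite{Ex26}. In three dimensions the arms determine $N$ points on a sphere, and there is no obvious candidate. Exner and Kondej \cite{EK19} proved that for $N=2,3,4,6,12$ the principal eigenvalue is uniquely maximized by the sharp configurations of Cohn and Kumar \cite{CK07}, which also solve Thomson's problem. They left the other values of $N$ open, and to our knowledge none has been settled since. The result for point interactions on a sphere \cite{Ex19} concerns the same five cases.

The proof in \cite{EK19} uses two features of a sharp configuration. It minimizes every completely monotone pair energy, and its ground state is the same on all arms. Both are lost already for $N=5$. The optimal five points depend on the potential \cite{Sc}, so one needs information about the unknown ground state. Moreover, the arms of a bipyramid are not equivalent, so the eigenvalue is not a pair energy at all. We overcome this by expanding the Birman--Schwinger operator in a series whose coefficients are explicit functions of a single one-dimensional operator.

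The expansion is derived in Sec.~\ref{s:prelim}. In Sec.~\ref{s:five} we solve the problem for $N=5$, for all couplings and arm lengths (Theorem~\ref{t:five}). Thus the optimal star is Thomson's configuration for every $N\le6$. In Sec.~\ref{s:seven} we show that this range cannot be extended: the pentagonal bipyramid, the solution of Thomson's problem for $N=7$ (see \cite{Sh26}), is never optimal when it binds (Theorem~\ref{t:seven}). In Sec.~\ref{s:large} we obtain the asymptotics of the optimal eigenvalue, including the constant factor, and show that it is attained by minimizers of the logarithmic energy (Theorem~\ref{t:large}).

Theorem~\ref{t:five} uses results of Tumanov \cite{Tu13} and Schwartz \cite{Sc}, the latter computer-assisted. Theorem~\ref{t:large} uses a result of B\'etermin and Sandier \cite{BS18}. Our own numerical estimates can be checked with a pocket calculator.

\section{Preliminaries}\label{s:prelim}

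\subsection{The Birman--Schwinger operator}

A star $\gamma$ consists of $N\ge2$ segments of length $L\in(0,\infty]$ issuing from the origin in distinct directions $\omega_i\in S^2$. We write $t_{ij}=\omega_i\cdot\omega_j$. Let $H_{\alpha,\gamma}$, $\alpha\in\R$, be the operator of \cite[Sec.~2]{EK19}, and put $\epsilon_\gamma=\inf\sigma(H_{\alpha,\gamma})$. For a straight line this threshold equals
$$
\epsilon^\alpha=-\e^{2x_0-4\pi\alpha},\qquad x_0:=\ln2+\psi(1)=0.11593\ldots,
$$
where $\psi$ is the digamma function.

We need $H_{\alpha,\gamma}$ only through its Birman--Schwinger operator $Q_{\kappa,\gamma}$, $\kappa>0$. It is convenient to work with $q_\gamma=4\pi Q_{\kappa,\gamma}$, an operator matrix in $\bigoplus_{i=1}^NL^2(0,L)$. Its off-diagonal entries are $K(t_{ij})$, where $K(t)$ has the kernel $\e^{-\kappa d}/d$ with $d^2=s^2+s'^2-2ss't$. Each diagonal entry is the regularized operator $T$ given by the form
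$$
(Tf,f)=\int_\R\big(2x_0-\ln(p^2+\kappa^2)\big)|\hat f(p)|^2\,\dd p ,
$$
for which $C_0^\infty(0,L)$ is a core. For real $f$ supported in $[0,l]$ one has \cite[Lemma~3.1]{EK08}
\begin{align}
(Tf,f)={}&-\frac12\iint_{(0,l)^2}\frac{(f(s)-f(s'))^2}{|s-s'|}+\int_0^l\ln\big(4s(l-s)\big)f(s)^2\nonumber\\
&-\iint_{(0,l)^2}\frac{1-\e^{-\kappa|s-s'|}}{|s-s'|}f(s)f(s').\label{Tform}
\end{align}
Since $T$ decreases with $\kappa$, the two formulae give
\begin{equation}\label{Tbound}
T\le\min\{2x_0-2\ln\kappa,\ 2\ln L\}.
\end{equation}

Put $\Lambda_\gamma(\kappa,L)=\sup\sigma(q_\gamma)$. This function is continuous and strictly decreasing in $\kappa$, and tends to $-\infty$ as $\kappa\to\infty$. The Birman--Schwinger principle \cite{EK19,Po01} says that
\begin{equation}\label{BS}
\epsilon_\gamma=-\kappa^2\quad\Longleftrightarrow\quad\Lambda_\gamma(\kappa,L)=4\pi\alpha ,
\end{equation}
and that $\epsilon_\gamma=0$ if there is no such $\kappa$. We thus want to minimize $\Lambda_\gamma$. By scaling,
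\begin{equation}\label{scale}
\Lambda_\gamma(\kappa,L)=\Lambda_\gamma(1,\kappa L)-2\ln\kappa ,
\end{equation}
and $\Lambda_\gamma(1,\cdot)$ is nondecreasing.

\begin{lemma}\label{l:simple}
If $\Lambda_\gamma>\sup\sigma(T)$, then $\Lambda_\gamma$ is a simple isolated eigenvalue of $q_\gamma$. Its eigenvector can be chosen nonnegative and has the symmetries of $\gamma$.
\end{lemma}
\begin{proof}
The kernel of $K(t)$ is at most $C\e^{-c\kappa(s+s')}/(s+s')$. By Hilbert's inequality $K(t)$ is bounded, and its norm on functions supported in $(R,\infty)$ tends to zero as $R\to\infty$. Restriction to $(0,R)$ is compact on the form domain of $T$. Hence the spectrum above $\sup\sigma(T)$ is discrete.

Up to a multiple of $\|f\|^2$, the form of $T$ is $-\frac12\iint_{\R^2}\e^{-\kappa|s-s'|}|s-s'|^{-1}|f(s)-f(s')|^2$, and the kernels of $K(t)$ are positive. So replacing a sign-changing vector by its modulus strictly increases the form of $q_\gamma$. This gives the remaining claims.
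\end{proof}

The \emph{bipyramid} with $N$ arms has two arms pointing to the poles and $N-2$ equally spaced in the equatorial plane.

\begin{lemma}\label{l:gap}
For the bipyramid $\sigma$ and all $\kappa,L$, the difference $\Lambda_\sigma-\sup\sigma(T)$ is at least $4.6$ if $N=5$, and at least $6.7$ if $N=7$.
\end{lemma}
\begin{proof}
Let $l=\min\{L,4/(5\kappa)\}$ and put the function $\ln(l/s)$, $0<s<l$, on each arm. For $l=1$ and $\kappa=0$, the substitution $s'=rs$ gives the Rayleigh quotient $2\ln2+\pi^2/6-6>-2.969$ for $T$, and
$$
I(t)=2\ln\Big(1+\sqrt{\tfrac2{1-t}}\Big)+\int_0^1\frac{-\ln r\,\dd r}{\sqrt{1-2rt+r^2}}
$$
for $K(t)$. The integral equals $\pi^2/12$ for $t=-1$. It is at least $(\frac{10}9-\frac t2)^{-1/2}$ by Jensen's inequality for the probability measure $-\ln r\,\dd r$. Hence $I(-1)>2.208$, $I(-\frac12)>2.392$ and $I(0)>2.711$, and $I$ is increasing. Using $(1-\e^{-\kappa d})/d\le\kappa$ we get
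$$
\Lambda_\sigma\ge\frac2N\sum_{i<j}I(t_{ij})-2.969+2\ln l-\frac{N\kappa l}2 .
$$
The first term exceeds $10.26$ for $N=5$, and $6I(-1)>13.24$ for $N=7$. It remains to note that $\kappa l\le0.8$ and that $T\le2\ln l+0.679$ by \eqref{Tbound}.
\end{proof}

\subsection{Separation of variables}

We identify $f(s)$ with $\e^{x/2}f(\e^x)\in L^2(\R)$, extended by zero for $x>\ln L$, and introduce in $L^2(\R)$ the operators
$$
A=-\frac{\dd^2}{\dd x^2}+\kappa^2\e^{2x},\qquad Y=A+\tfrac14 .
$$
These are the operators diagonalized by the Kontorovich--Lebedev transform. For $y\ge\frac14$ put
$$
r_n(y)=\prod_{k\ge n}\Big(1+\frac y{k(k+1)}\Big)^{-1}\quad(n\ge1),\qquad r_0(y)=\frac{r_1(y)}y ,
$$
and let $R_n$ be the compression of $r_n(Y)$ to $L^2(-\infty,\ln L)$.

\begin{lemma}\label{l:series}
With $z=\frac12(1+t)$ we have
\begin{equation}\label{series}
K(t)=R_0+\sum_{n\ge1}\frac{z^n}n\,R_n .
\end{equation}
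Furthermore, $0<r_1<r_2<\dots<1$, and
\begin{equation}\label{rn}
r_2=\big(1+\tfrac y2\big)r_1\le\big(1+\tfrac y2\big)^{-1}\le\tfrac89,\qquad r_n\le r_2^{2/n}\quad(n\ge2).
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates with $s=\e^x$ we have $-\Delta+\kappa^2=s^{-5/2}(Y-\Delta_{S^2})s^{1/2}$. Therefore $K(t)$ is the compression of $g(Y,t)$, where $g(y,\omega\cdot\omega')$ is $4\pi$ times the Green function of $-\Delta_{S^2}+y$. As a function of $z$ it solves $z(1-z)g''+(1-2z)g'=yg$, is regular at $z=0$, and behaves as $-\ln(1-z)$ at $z=1$. Writing $g=r_0+\sum r_nz^n/n$, we find $r_1=yr_0$, $r_{n+1}=r_n(1+\frac y{n(n+1)})$ and $r_n\to1$. This proves \eqref{series}.

The first bound in \eqref{rn} follows from $\sum_{k\ge2}\frac1{k(k+1)}=\frac12$. Next, $-n\ln r_n$ is the mean of the increasing sequence $k(k+1)\ln(1+\frac y{k(k+1)})$, $k\ge n$, with the weights $\frac n{k(k+1)}$. It thus increases with $n$, which gives the second bound.
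\end{proof}

For a given unit vector $f$ we write $\av\phi=(\phi(Y)f,f)$ and $\rho_n=\av{r_n}$. We use the same letter for a function of $y$ and for the corresponding compressed operator.

\section{Five arms}\label{s:five}

Let $N=5$ and let $\sigma$ be the triangular bipyramid. Put $m=\sum_i\omega_i$ and
$$
D_n=\sum_{i<j}(1+t_{ij})^n-6-3\cdot2^{-n},\qquad D=D(\gamma)=D_2+|m|^2 .
$$
All $D_n$ vanish for $\sigma$, and $D_1=\frac12|m|^2$. We use the following fact: \emph{for $2\le n\le6$, any five points of $S^2$ satisfy $D_n\ge0$, with equality only for the triangular bipyramid.} It is due to Tumanov \cite[Thm.~1.1]{Tu13} for $n=2$ and to Schwartz \cite[Thm.~1.3]{Sc} for $3\le n\le6$. In particular, $D>0$ unless $\gamma$ is congruent with $\sigma$.

\begin{theorem}\label{t:five}
For every $\alpha\in\R$, $L\in(0,\infty]$ and every five-arm star $\gamma$,
$$
\epsilon_\gamma\le\e^{D(\gamma)/1500}\,\epsilon_\sigma .
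$$
Thus $\sigma$ always maximizes $\epsilon_\gamma$. If $\epsilon_\sigma<0$, it is the only maximizer up to congruence.
\end{theorem}

\subsection{Two geometric lemmata}

The first lemma disposes of the higher powers. It uses polynomial minorants, as proposed in \cite{Tu13} and developed in \cite{Sc}.

\begin{lemma}\label{l:tail}
If $0\le c_n\le1.01$ for all $n$ and $c_3\ge\frac14$, then
$$
\sum_{n\ge1}\frac{c_nD_n}{n2^n}\ge\Big(\frac{c_1}2-\frac1{384}\Big)D_1+\frac{c_2}8D_2 .
$$
\end{lemma}
\begin{proof}
For $k=n-1\ge6$ consider
\begin{align*}
p(u)&=2^{-k}\big(1+2k(u-\tfrac12)\big)+\beta_5\big(u^5-\tfrac5{16}u+\tfrac18\big)-\beta_2(u-\tfrac12)^2\\
&=\beta_5u^5-\beta_2u^2+\beta_1u-\beta_0,
\end{align*}
where $\beta_5=\frac{16}{23}\big(k-4+2^{-k}(2k+4)\big)$ and $\beta_2=\frac{13}4\beta_5-4+2^{2-k}(k+1)$. Then $u^k-p(u)$ has double zeros at $\frac12$ and $1$. By Descartes' rule all $\beta_i$ are positive and $u^k\ge p(u)$ for $u\ge0$. The formulae give $\beta_2\le2.27(n-6)$ and $\beta_0=\frac14\beta_2-\frac18\beta_5+2^{-k}(k-1)\le\frac14\beta_2$.

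We sum $u^n\ge up(u)$ over $u=1+t_{ij}$. Since equality holds for $\sigma$, this gives
$$
D_n\ge\beta_5D_6-\beta_2D_3+\beta_1D_2-\beta_0D_1\ge-2.27(n-6)\big(D_3+\tfrac14D_1\big).
$$
Now $\sum_{n\ge7}\frac{n-6}{n2^n}\le\frac1{224}$ and $\frac{1.01\cdot2.27}{224}<\frac1{96}\le\frac{c_3}{24}$, which proves the claim.
\end{proof}

The second lemma is a quantitative version of Tumanov's theorem. The vector $v$ in its proof appears in \cite{Tu13} in the special case of a centred tight frame.

\begin{lemma}\label{l:stab}
If $D\le\frac1{64}$, the arms can be numbered so that $P=\omega_1+\omega_2$ and $E=\omega_3+\omega_4+\omega_5$ satisfy
\begin{equation}\label{stab}
D\ge\tfrac1{16}|P|^2+\tfrac15|E|^2,\qquad|P|\le0.46 .
\end{equation}
Moreover, the three numbers $\Delta_{ij}=t_{ij}+\frac12$, $3\le i<j\le5$, satisfy
\begin{equation}\label{Delta}
\Delta_{ij}\le0.3,\qquad\sum\Delta_{ij}=\tfrac12|E|^2,\qquad\sum\Delta_{ij}^2\le2.03|E|^2 .
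\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a nearly antipodal pair.} Let $G=[t_{ij}]$, $S=\sum\omega_i\omega_i^T$, $\mathbf 1=(1,\dots,1)^T$ and $J=\mathbf 1\mathbf 1^T$. In the Hilbert--Schmidt norm,
$$
\|S-\tfrac53I\|_2^2+4|m|^2=2D+\tfrac16\le\tfrac{19}{96}.
$$
Hence the eigenvalues of $S$ and $G$ are at most $\frac53+(\frac23\cdot\frac{19}{96})^{1/2}<2.03$. Also $|m|^2\le D\le\frac1{64}$.

Choose a unit vector $v\in\R^5$ with $\sum v_i=0$ and $\sum v_i\omega_i=0$. Put $w_i=v_i^2-\frac15$ and $Z=G-\frac53(I-\frac15J-vv^T)$. Then
$$
\|Z\|_2^2+\tfrac{10}3|m|^2=2D+\tfrac16,\qquad Z_{ii}=\tfrac53w_i,\qquad|Z\mathbf 1|^2=m\cdot Sm\le2.03|m|^2 .
$$
We pair $Z$ with $\operatorname{diag}(w)-\frac15(w\mathbf 1^T+\mathbf 1w^T)$, whose squared norm is $\frac35|w|^2$. This gives $\frac53|w|\le\sqrt{3/5}\,\|Z\|_2+\frac25\sqrt{2.03}\,|m|$. By the Schwarz inequality,
$$
\tfrac{25}9|w|^2\le\big(\tfrac35+\tfrac3{10}\cdot\tfrac4{25}\cdot2.03\big)\tfrac{19}{96}<\tfrac5{36}.
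$$
Thus $\sum v_i^4=|w|^2+\frac15<\frac14$, and H\"older's inequality yields $\sum|v_i|>2$. So each sign occurs at least twice among the $v_i$. One sign occurs exactly twice, say for $i=1,2$, and then $|v_1+v_2|>1$.

The component of $(1,1,0,0,0)$ orthogonal to $\mathbf 1$ and $v$ has squared length $\frac65-(v_1+v_2)^2<\frac15$. Consequently $|P|\le\frac25|m|+\sqrt{2.03/5}<0.688$.

\emph{Step 2: reduction to two variables.} Write $\omega_{1,2}=a\,p\pm\sqrt{1-a^2}\,n$ with orthonormal $p,n$, so that $a=\frac12|P|\in[0,0.344]$. Put $X=-p\cdot E$ and $\eta=(|E|^2-X^2)^{1/2}$. Then $|m|^2=(2a-X)^2+\eta^2$. If $X\le a$, both $a$ and $|E|$ are at most $|m|\le\frac18$, and \eqref{stab} follows from $D\ge|m|^2$. We thus assume $a<X\le2a+\frac18\le0.813$.

Let $C=\sum_{j\ge3}(\omega_j-\frac13E)(\omega_j-\frac13E)^T$ and $\delta_j=E\cdot\omega_j-\frac13|E|^2$. For $\{i,j,k\}=\{3,4,5\}$ we have $\Delta_{ij}=\frac12|E|^2-E\cdot\omega_k$. Hence, with no restriction on $X$,
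\begin{equation}\label{Delta2}
\sum\Delta_{ij}=\tfrac12|E|^2,\qquad\sum\Delta_{ij}^2=E\cdot CE+\tfrac1{12}|E|^4\le E\cdot SE .
\end{equation}
On the orthogonal complement of $(1,1,1)$, the Gram matrix of $\omega_3,\omega_4,\omega_5$ has the same compression as $\frac32-\frac16|E|^2-2\operatorname{diag}(\delta)$. So the eigenvalues of $C$ are $0$ and $\frac32-\frac16|E|^2\pm g$, where $g\ge0$ and $\frac32g^2=|\delta|^2=E\cdot CE$.

Let $\nu$ be a unit null vector of $C$, and put $\mu=\frac32-\frac16|E|^2-g\in[0,\frac32]$ and $\xi=|p\cdot\nu|$. We have $C\ge\mu(I-\nu\nu^T)$, $(n\cdot\nu)^2\le1-\xi^2$ and $|E\cdot\nu|\le X\xi+\eta$. Therefore
\begin{align*}
\sum_{i\le2<j}t_{ij}^2&\ge\tfrac23a^2X^2+2a^2\mu+(2-4a^2)\mu\xi^2,\\
\tfrac32g^2&\ge\mu\big(X^2-X^2\xi^2-2X\eta\xi\big).
\end{align*}
Define $\tilde g\ge g$ by $\frac32\tilde g^2=\frac32g^2+(2-4a^2)\mu\xi^2+1.26\,\eta^2$. In our range,
$$
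\frac{3X^2}{2(2-4a^2-X^2)}+\frac{X^2}6<1.26 .
$$
Minimizing over $\xi$, we thus get $\frac32\tilde g^2\ge(\mu+\frac16\eta^2)X^2\ge(\frac32-\frac16X^2-\tilde g)X^2$. This means that $\tilde g\ge X-\frac13X^2\ge\frac23a^2$.

We insert these bounds into the identity
$$
D=\tfrac32|E|^2-8aX+4a^2+4a^4+\sum_{i\le2<j}t_{ij}^2+\sum\Delta_{ij}^2 .
$$
Since $\frac32-1.26-\frac13a^2\ge\frac15$, we obtain
$$
D\ge\tfrac32X^2-8aX+7a^2+4a^4+\tfrac1{12}X^4+\tfrac13a^2X^2+\tfrac32\tilde g^2-2a^2\tilde g+\tfrac15\eta^2 .
$$
The right-hand side increases with $\tilde g$ for $\tilde g\ge\frac23a^2$. Hence $D\ge\varphi+\frac15\eta^2$, where
\begin{align*}
\varphi&=3X^2-8aX+7a^2-X^3-2a^2X+\tfrac14X^4+a^2X^2+4a^4\\
&=7\big(a-\tfrac47X\big)^2+4\big(a^2-\tfrac14X+\tfrac18X^2\big)^2+X^2\big(\tfrac{13}{28}-\tfrac34X+\tfrac3{16}X^2\big)\\
&=\big(X-\tfrac12X^2-a^2\big)^2-a^2+3a^4+2(X-2a)^2 .
\end{align*}

\emph{Step 3: conclusion.} For $X\ge0.65$ the third form gives $\varphi\ge(0.43-a^2)^2-a^2+3a^4>0.02$. On $[0.23,0.65]$ the last term of the second form is log-concave, and it exceeds $0.0159>\frac1{64}$ at both ends. Hence $X<0.23$. The first form then gives
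$$
\varphi\ge2.77X^2-8aX+6.54a^2\ge\tfrac15X^2+\tfrac14a^2,
$$
because $2.57\cdot6.29>16$. This proves \eqref{stab}. In all cases $|E|^2\le0.23^2+\frac1{64}$, so $\Delta_{ij}\le|E|+\frac12|E|^2<0.3$. The rest of \eqref{Delta} follows from \eqref{Delta2}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:five}}

We shall prove that for all $\kappa$ and $L$,
\begin{equation}\label{goal}
\Lambda_\gamma\ge\Lambda_\sigma+D/1500 .
\end{equation}
This suffices. The theorem is trivial if $\epsilon_\sigma=0$. If $\epsilon_\sigma=-\kappa^2<0$, then \eqref{scale} and \eqref{goal} give $\Lambda_\gamma(\kappa\e^{D/3000},L)\ge4\pi\alpha$, and \eqref{BS} applies.

Put $\Lambda=\Lambda_\sigma$. By Lemmata~\ref{l:simple} and~\ref{l:gap}, the corresponding eigenvector has the form $F=(f_p,f_p,f_e,f_e,f_e)$. Let $f=\frac15(2f_p+3f_e)$ and $h=f_p-f_e$, normalized by $\|f\|=1$. The eigenvalue equation reads
\begin{equation}\label{eq5}
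(\Lambda-T-M)f=\tfrac6{25}Bh,\qquad(\Lambda-T+M')h=Bf,
\end{equation}
where
\begin{align*}
M&=\tfrac25\big(K(-1)+3K(-\tfrac12)+6K(0)\big),\\
M'&=\tfrac15\big(12K(0)-3K(-1)-4K(-\tfrac12)\big)\ge0,\\
B&=K(-1)-2K(-\tfrac12)+K(0)=\sum_{n\ge2}\frac{2^{-n}-2\cdot4^{-n}}n\,R_n .
\end{align*}
In particular, $\|B\|\le\ln\frac98$ and $\|h\|\le\|Bf\|/4.6$.

\emph{Step 1: bounds on the ground state.} By \eqref{series}, $M\le(\frac4y+\frac32)r_1+0.509$. The first equation in \eqref{eq5} gives $\av M\ge4.6-\frac6{25}\|B\|^2/4.6$. Hence $\av{(\frac4y+\frac32)r_1}\ge4.09$. As $y\ge\frac14$, we get $\rho_2\ge\frac98\rho_1\ge\frac98\cdot\frac{4.09}{17.5}$. We also have
$$
r_1-\tfrac35r_2\ge\tfrac1{40}\big[(\tfrac4y+\tfrac32)r_1-4\big].
$$
Indeed, by $r_1\le(1+\frac y2)^{-2}$ this reduces to $y\big((y-4)^2+\frac52\big)\ge4$. That is clear for $y\ge1.6$, and it follows by concavity on $[\frac14,1.6]$. Altogether,
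\begin{equation}\label{rho}
\rho_2\ge0.26,\qquad\rho_1\ge\tfrac35\rho_2 .
\end{equation}

Put $\theta_n=\max\{1,n/4\}$. For $n\le4$ we have $r_n^2\le r_2$. For $n>4$, \eqref{rn}, Jensen's inequality and \eqref{rho} give $\av{r_n^2}^{1/2}\le\rho_2^{2/n}\le2^{1-4/n}\sqrt{\rho_2}\le\frac n4\sqrt{\rho_2}$. Thus $\|R_nf\|\le\theta_n\sqrt{\rho_2}$ for all $n\ge1$, and also $\|R_2f\|^2\le\frac89\rho_2$. Summing the series for $B$, we find
\begin{equation}\label{hbound}
\|Bf\|\le\Big(\tfrac1{16}\sqrt{\tfrac89}+\tfrac1{32}+\tfrac7{512}+\tfrac{23}{1536}\Big)\sqrt{\rho_2}\le0.119\sqrt{\rho_2},\qquad\|h\|\le0.0259\sqrt{\rho_2}.
\end{equation}

\emph{Step 2: the case $D>\frac1{64}$.} Take the trial vector $F_0=(f,f,f,f,f)$. By \eqref{series} and \eqref{eq5},
$$
\tfrac12\big((q_\gamma-\Lambda)F_0,F_0\big)=\sum_{n\ge1}\frac{\rho_nD_n}{n2^n}-\tfrac35(Bf,h).
$$
By Lemma~\ref{l:tail}, \eqref{rho} and \eqref{hbound}, this is at least $\rho_2(\frac18D-0.00185)\ge0.0066\,\rho_2D$.

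\emph{Step 3: the case $D\le\frac1{64}$.} Number the arms as in Lemma~\ref{l:stab} and take $F$ itself as the trial vector. Put $c_n=(R_nf_p,f_e)$ and $z_{ij}=\frac12(1+t_{ij})$. Then
\begin{align*}
\tfrac12\big((q_\gamma-\Lambda)F,F\big)={}&\sum_{n\ge1}\frac{c_nD_n}{n2^n}+\sum_{n\ge1}\frac{(R_nf_p,h)}n\,z_{12}^n\\
&-\sum_{n\ge1}\frac{(R_nf_e,h)}n\sum_{3\le i<j}\big(z_{ij}^n-4^{-n}\big).
\end{align*}
We have $c_n=\rho_n+\frac15(R_nf,h)-\frac6{25}(R_nh,h)$ and $\|R_nf\|^2\le\rho_n$. Hence $|c_n-\rho_n|\le0.006\max\{\rho_n,\rho_2\}$. By Lemma~\ref{l:tail} and \eqref{rho}, the first sum is at least $0.124\,\rho_2D$.

Next, $|(R_nf_p,h)|$ and $|(R_nf_e,h)|$ are at most $0.0264\,\theta_n\rho_2$. The inner sums in the last term are nonnegative by convexity and \eqref{Delta}. So the last two terms together are at least
$$
-0.0264\,\rho_2\Big[\chi(z_{12})+\sum_{3\le i<j}\big(\chi(z_{ij})-\chi(\tfrac14)\big)\Big],
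$$
where
$$
\chi(z)=\sum_{n\ge1}\frac{\theta_nz^n}n=z+\frac{z^2}2+\frac{z^3}3+\frac{z^4}{4(1-z)} .
$$
Here $z_{12}=\frac14|P|^2\le0.053$, so $\chi(z_{12})\le0.26|P|^2$. For the other pairs, $z_{ij}=\frac14+\frac12\Delta_{ij}\le0.4$. The Taylor remainder of $\chi$ at $\frac14$, divided by $(z-\frac14)^2$, increases with $z$, and at $z=0.4$ it is less than $1.07$. Also $\chi'(\frac14)<1.336$. By \eqref{Delta} the square bracket is therefore at most $0.26|P|^2+0.88|E|^2$. By \eqref{stab}, the last two terms are thus at least $-0.117\rho_2D$, and the total is at least $0.007\rho_2D$.

Both trial vectors have squared norm at most $5.001$. Since $2\cdot0.0066\cdot0.26/5.001>1/1500$, inequality \eqref{goal} follows. \hfill$\Box$

\section{Seven arms}\label{s:seven}

For the logarithmic energy, the pentagonal bipyramid is known to be neutral to second order under a puckering of its equator, cf.~\cite{NBK14}. In our problem two effects decide the sign. The kernel \eqref{series} favours the flat equator, while the difference between polar and equatorial arms favours puckering. We show that the second effect always prevails.

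\begin{theorem}\label{t:seven}
Let $\sigma$ be the pentagonal bipyramid, and let $\alpha\in\R$ and $L\in(0,\infty]$ be such that $\epsilon_\sigma<0$. Then there are seven-arm stars $\gamma$ arbitrarily close to $\sigma$ with $\epsilon_\gamma>\epsilon_\sigma$.
\end{theorem}

We first need an inequality between functions of $y$. Put $t_k=\cos\frac{2\pi k}5$ and $z_k=\frac12(1+t_k)$, so that $z_{1,2}=\frac18(3\pm\sqrt5)$. In this section,
\begin{align*}
B&=2K(t_1)+2K(t_2)-3K(0)-K(-1)=\sum_{n\ge2}b_nr_n,\\
V&=K''(0)-\tfrac{\sqrt5}2\big(K'(t_1)-K'(t_2)\big)=\sum_{n\ge2}v_nr_n,\qquad U_\pm=\tfrac12K''(0)\pm2B .
\end{align*}
By \eqref{series}, $K''(0)=\sum k_nr_n$, and
$$
k_n=\frac{n-1}{2^n},\qquad b_n=\frac{2z_1^n+2z_2^n-3\cdot2^{-n}}n>0,\qquad v_n=k_n-\tfrac{\sqrt5}4\big(z_1^{n-1}-z_2^{n-1}\big).
$$
We have $\sum b_n=\ln\frac{32}{25}<0.247$, $\sum v_n=0$, and $K(0)=r_2/y+\sum_{n\ge2}2^{-n}r_n/n$.

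\begin{lemma}\label{l:seven}
For all $y\ge\frac14$ we have $|U_-|\le0.043$ and
$$
\mathcal G:=U_+-34V-\tfrac1{34}\big(7K(0)+B\big)\ge0.05\,r_2 .
$$
\end{lemma}
\begin{proof}
The coefficients $\frac12k_n-2b_n$ are nonnegative for $n\le7$, with sum below $0.011$. Further, $\sum_{n\ge8}\frac12k_n=\frac1{32}$ and $\sum_{n\ge8}2b_n<0.036$. This gives the first claim.

Put $e_n=\sum_{k>n}v_k$. Summation by parts gives $V=y\sum_{n\ge2}\frac{e_nr_n}{n(n+1)}$. Thus
$$
\mathcal G=-\frac{7r_2}{34y}+\sum_{n\ge2}(g_n-yg_n')r_n,\quad g_n=\frac{k_n}2+\frac{67b_n}{34}-\frac{7\cdot2^{-n}}{34n},\quad g_n'=\frac{34e_n}{n(n+1)} .
$$
To five decimal places the coefficients are
$$
\begin{array}{c|rrrrr|r}
n&2&3&4&5&6&\text{sum over }n\ge7\\\hline
g_n&0.22243&0.23958&0.17906&0.11895&0.07477&0.11191\\
g_n'&0.35417&0.13281&0.02656&-0.00775&-0.01443&-0.03791
\end{array}
$$
The last column comes from logarithmic series; in particular $\sum_{n\ge2}g_n'=-34\sum v_n/n=0.45346$.

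Since $v_n<0$ for $n\ge8$, we have $g_n'<0<g_n$ for $n\ge7$. We may therefore replace these $r_n$ by $r_7$. Expanding $r_n/r_2=\prod_{k=2}^{n-1}(1+\frac y{k(k+1)})$ and dropping positive terms of degree above four, we get
$$
\frac{\mathcal G}{r_2}\ge p(y)-\frac{0.206}y,\quad p(y)=0.946-0.269y+0.005y^2+0.0025y^3+0.00012y^4 .
$$
On $[\frac14,3]$ we use $p(y)\ge0.946-0.269y$. On $[3,5]$ we use $p(y)\ge0.2415-0.0284y$, which follows from the tangent at $y=4.5$. Both resulting lower bounds are concave and exceed $0.05$ at the endpoints. For $y\ge5$ the function $p(y)-0.206/y$ is increasing.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:seven}.} Let $\epsilon_\sigma=-\kappa^2$ and $\Lambda=\Lambda_\sigma(\kappa,L)$. The eigenvector $F$ has a component $f$ on the equatorial arms, normalized by $\|f\|=1$, and a component $f+h$ on the polar arms.

Move the $j$th equatorial direction along its meridian to the height $\xi_j=\varepsilon\cos\frac{4\pi j}5$. Its inner products with the poles become $\pm\xi_j$. The inner products $t_{ij}$ within the equator change by $\xi_i\xi_j-\frac12t_{ij}(\xi_i^2+\xi_j^2)+\Oo(\varepsilon^4)$.

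This is a bounded analytic perturbation of $q_\sigma$, and its first-order term annihilates $F$, because $\sum\xi_j=0$ and the two polar components are equal. The simple isolated eigenvalue $\Lambda$ thus changes by the expectation of the second-order term. We have $\sum\xi_j\xi_{j+1}=t_2\sum\xi_j^2$, $\sum\xi_j\xi_{j+2}=t_1\sum\xi_j^2$ and $t_1-t_2=\frac12\sqrt5$. Hence
$$
\Lambda_\gamma=\Lambda+\frac{5\varepsilon^2}{\|F\|^2}\,\delta+\Oo(\varepsilon^3),\qquad\delta=\av V+(K''(0)f,h).
$$
By \eqref{BS} it suffices to show that $\delta<0$.

Put $\mathcal X=\Lambda-T-K(-1)+2K(0)$, so that $\mathcal X\ge6.7$ by Lemma~\ref{l:gap}. The eigenvalue equation is equivalent to
$$
\mathcal Xh=-Bf,\qquad\mathcal Xf=(7K(0)+B)f+2K(0)h .
$$
Pairing the second equation with $h$ and using the first, we get
$$
7(K(0)f,h)=-\av B+(Bf,\mathcal X^{-1}Bf)-2(K(0)h,h)\le0,
$$
since $0\le B\le0.247$. Consequently,
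$$
6.7\le(\mathcal Xf,f)\le\av{7K(0)+B}\le28\rho_2+1.6,
$$
which gives $\rho_2>0.18$. By polarization,
$$
\delta=\av V-\tfrac14(U_+f,\mathcal X^{-1}U_+f)+\tfrac14(U_-f,\mathcal X^{-1}U_-f).
$$
We apply $(u,\mathcal X^{-1}u)\ge2(u,w)-(\mathcal Xw,w)$ with $u=\frac12U_+f$ and $w=\frac1{34}f$. Lemma~\ref{l:seven} then yields
$$
\delta\le-\frac{\av{\mathcal G}}{34}+\frac{0.043^2}{4\cdot6.7}\le-\frac{0.05\cdot0.18}{34}+7\cdot10^{-5}<0 .
$$
This proves the theorem. \hfill$\Box$

\section{Many-arm asymptotics}\label{s:large}

Let $\mathcal E(\gamma)=-\sum_{i\ne j}\ln|\omega_i-\omega_j|$, and let $\mathcal E_N$ be its minimum over $N$ points. B\'etermin and Sandier \cite{BS18} proved that there is a constant $C_{\log}$ such that
\begin{equation}\label{BSa}
\mathcal E_N=\big(\tfrac12-\ln2\big)N^2-\tfrac12N\ln N+C_{\log}N+o(N).
\end{equation}
Let $-\zeta=-2.338\ldots$ be the first zero of the Airy function.

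\begin{theorem}\label{t:large}
Fix $\alpha\in\R$ and $L\in(0,\infty]$. As $N\to\infty$, the supremum over $N$-arm stars satisfies
$$
\sup_\gamma\epsilon_\gamma=(1+o(1))\,\hat\epsilon_N,\qquad\hat\epsilon_N:=\frac{\epsilon^\alpha}N\exp\big(4N-4\zeta N^{1/3}+2C_{\log}\big).
$$
More precisely, uniformly in $\gamma$,
\begin{enumerate}
\item[(i)] $\epsilon_\gamma\le(1+o(1))\,\hat\epsilon_N\exp\big((\mathcal E(\gamma)-\mathcal E_N)/N\big)$ for every star;
\item[(ii)] $\epsilon_\gamma=(1+o(1))\,\hat\epsilon_N$ if $\mathcal E(\gamma)=\mathcal E_N$.
\end{enumerate}
\end{theorem}

The proof needs three lemmata, in which we set $\kappa=1$. Let $P_l$ be the Legendre polynomials, $\lambda_l=l(l+1)$ and $w_l=(2l+1)/\lambda_l$. Sums over $l$ start at $l=1$. We put
\begin{gather*}
\ell(t)=-\ln\tfrac{1-t}2-1=\sum_lw_lP_l(t),\qquad c_l(y)=\frac{w_ly}{\lambda_l+y},\\
W=\sum_{i\ne j}\ell(t_{ij}),\qquad S_l=\sum_{i,j}P_l(t_{ij})\in[0,N^2],\qquad\mathcal C=\sum_l\frac{w_lS_l}{\lambda_l}.
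\end{gather*}
Then $W=2\mathcal E(\gamma)+(2\ln2-1)N(N-1)$. By \eqref{BSa}, its minimum $W_N$ satisfies
\begin{equation}\label{eN}
e_N:=W_N/N+2\ln2-1=-\ln N+2C_{\log}+o(1).
\end{equation}
Let $\mathcal L$ be the matrix with off-diagonal entries $\ell(t_{ij})$ and zero diagonal, and let $J$ be the matrix of ones.

\begin{lemma}\label{l:symbol}
On $C_0^\infty(0,L)^N$ the form of $q_\gamma$ equals that of $m_\gamma(Y)+2x$, where
$$
m_\gamma(y)=\frac Jy+\mathcal L+(2\ln2-1)I-\sum_lc_l(y)\,[P_l(t_{ij})].
$$
\end{lemma}
\begin{proof}
The Legendre expansion of the Green function reads $g(y,t)=\frac1y+\ell(t)-\sum_lc_l(y)P_l(t)$. This settles the off-diagonal entries.

For the diagonal put $d^2=2-2t$. The squared distance in the kernel of $K(t)$ is then $(s-s')^2+ss'd^2$. For a test function, replacing it by $(s-s')^2+s^2d^2$ changes the form by $\Oo(d)$. The regularization defining $T$ in \cite{EK19} therefore gives $T=\lim_{d\to0}(K(t)+2\ln d)+2\ln s$. It remains to use $\ell(t)+2\ln d=2\ln2-1$ and dominated convergence, noting that $\sum_lc_l(y)\le y$.
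\end{proof}

\begin{lemma}\label{l:airy}
As $b\to\infty$ we have $\inf\sigma(b^3A-x)=\zeta b-x_0+o(1)$. The same holds for the infimum of the Rayleigh quotient over $C_0^\infty(-\infty,3\ln b)$.
\end{lemma}
\begin{proof}
Let $\phi(\tau)=\mathrm{Ai}(\tau-\zeta)$, which is positive for $\tau>0$. The function $\phi-\tau\phi'$ vanishes at $0$ and $\infty$ and has derivative $\tau(\zeta-\tau)\phi$. Hence $0\le\phi-\tau\phi'\le C\tau^3$.

For $\delta\in[0,1]$ let $k(x)=K_0(\e^{x-\delta})$, with $K_0$ the Macdonald function. Then $k''=\e^{2(x-\delta)}k$ and $-1<k'<0$. As $x\to-\infty$, both $k+x-x_0-\delta$ and $k'+1$ are $\Oo(|x|\e^{2x})$. For $u=\phi(\tau)$ with $\tau=k/b$, a direct computation gives
$$
(b^3A-x)u=(\zeta b-x_0-\delta-R)u+b^3\e^{2x}\big[(1-\e^{-2\delta})u+\e^{-2\delta}(\phi-\tau\phi')\big].
$$
Here $R=(\zeta b-k)(1-k'^2)+k+x-x_0-\delta$ satisfies $|R|\le Cb\,\e^x$ on $\R$.

For $\delta>0$ we get $(b^3A-x)u\ge(\zeta b-x_0-\delta-C_\delta/b)u$. Since $u>0$, this constant is a lower bound for the operator, and $\delta$ is arbitrary.

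For $\delta=0$ we use $0<u\le Ck/b$ and $\|u\|^2\ge b\int_0^\infty\phi^2$. They show that the Rayleigh quotient of $u$ is $\zeta b-x_0+\Oo(b^{-2})$. As $u$ and $u'$ decay doubly exponentially at $+\infty$, a cutoff at $3\ln b$ changes the quotient by $o(1)$.
\end{proof}

\begin{lemma}\label{l:log}
{\rm(a)} Uniformly over all configurations, $W-\mathcal C\ge W_N-o(N)$.

\noindent{\rm(b)} If $W=W_N$, the row sums $V_i$ of $\mathcal L$ satisfy $V_i\le0$ and $\sum V_i^2=\Oo(N^{3/2}\ln^2N)$.
\end{lemma}
\begin{proof}
We use the standard heat-kernel smoothing $\tilde\ell=\sum w_l\e^{-\lambda_l/N^2}P_l$. Positivity of the heat kernel gives $\tilde\ell\le\ell+N^{-2}$, and $\tilde\ell(1)=\Oo(\ln N)$. Hence
$$
\mathcal Z:=\sum_lw_l\e^{-\lambda_l/N^2}S_l\le W+CN\ln N .
$$

(a) Let $\mathcal C'$ be the part of $\mathcal C$ with $l\le N$. Then $\mathcal C\le\mathcal C'+1$, and $\mathcal C'\le\frac23\mathcal Z$ for large $N$. So $W-\mathcal C\ge0\ge W_N$ unless $W=\Oo(N\ln N)$, which we now assume.

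The idea is to cancel the long waves by adding a few points. Put
$$
\Psi(\omega)=\sum_{l\le N}w_l\sum_iP_l(\omega\cdot\omega_i).
$$
By the addition theorem and the Schwarz inequality, $|\Psi|\le\sum_{l\le N}w_l\sqrt{S_l}=\Oo(\sqrt N\ln N)$. For $M=\lceil N^{2/3}\rceil$ and large $N$, the function $1-\Psi/M$ is thus a probability density with respect to normalized area. Add $M$ independent points with this density. The expected energy of the $N+M$ points gives
$$
W_{N+M}\le W-2\mathcal C'+\Big(1-\frac1M\Big)\sum_{l\le N}\frac{w_lS_l}{\lambda_l^2}\le W-\mathcal C'.
$$
By \eqref{eN}, $W_{N+M}=W_N+o(N)$, which proves (a).

(b) Each point minimizes the potential of the others, whose mean is zero. Hence $V_i\le0$. Since $\tilde\ell$ is positive definite,
$$
V_i\ge\sum_j\tilde\ell(t_{ij})-\tilde\ell(1)-1\ge-\big(\tilde\ell(1)\mathcal Z\big)^{1/2}-\Oo(\ln N)=-\Oo(\sqrt N\ln N).
$$
It remains to use $\sum|V_i|=|W_N|=\Oo(N\ln N)$.
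\end{proof}

\noindent\emph{Proof of Theorem~\ref{t:large}.} Put $b=2N^{1/3}$ and $\Lambda^*=4N-2\zeta b+2x_0+e_N$. By \eqref{eN}, $\exp(\Lambda^*-4\pi\alpha)=(1+o(1))|\hat\epsilon_N|$. By \eqref{BS} and \eqref{scale}, it is enough to prove
\begin{align}
\Lambda_\gamma(1,L')&\ge\Lambda^*+\frac{W-W_N}{2N}-o(1)&&\text{for }L'\ge8N,\label{low}\\
\Lambda_\gamma(1,\infty)&\le\Lambda^*+o(1)&&\text{if }W=W_N .\label{up}
\end{align}
The restriction on $L'=\kappa L$ is harmless, since the relevant $\kappa$ are exponentially large in $N$.

For \eqref{low}, put on every arm the normalized trial function $f$ of Lemma~\ref{l:airy}. It satisfies $\av A=\Oo(b^{-2})$, so $\av Y\le\frac12$ for large $N$. We use $\frac1y\ge4-16(y-\frac14)$ and $c_l(y)\le yw_l/\lambda_l$ in Lemma~\ref{l:symbol}. This gives
$$
\Lambda_\gamma\ge4N-2\big((b^3A-x)f,f\big)+\frac{W-\frac12\mathcal C}N+2\ln2-1 ,
$$
and \eqref{low} follows from Lemma~\ref{l:log}(a).

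For \eqref{up}, we first bound the matrix $m_\gamma(y)$. The matrix $\mathcal L+J$ has nonnegative entries and row sums at most $N$, so $\mathcal L\le N$. Split a unit vector into its components along and orthogonal to $\mathbf 1$, and drop the positive semidefinite matrices $[P_l(t_{ij})]$. For $y\le\frac12$, Lemma~\ref{l:log}(b) then gives
$$
m_\gamma(y)\le\frac Ny+e_N+\frac{N^{-1}\sum V_i^2}{N+W_N/N}=\frac Ny+e_N+o(1).
$$
For $y\ge\frac12$ the off-diagonal entries lie between $0$ and $3+\ell(t_{ij})$ by \eqref{series}. The diagonal ones are at most $C-\ln y$. Hence $m_\gamma(y)\le3N+C-\ln y$.

For large $N$ the two estimates imply, uniformly in $y\ge\frac14$,
$$
m_\gamma(y)\le e_N+o(1)+\frac{7N}2+\frac{N/2}{1+32(y-\frac14)}-\ln\Big(1+\frac yN\Big).
$$
As $Y\ge\e^{2x}$, operator monotonicity of the logarithm gives $2x-\ln(1+Y/N)\le\min\{2x,\ln N\}$.

Fix $\delta>0$ and put $w(x)=2\zeta b-2x_0-\delta+\min\{2x,\ln N\}$. We obtain $\Lambda_\gamma\le\Lambda^*+\delta+o(1)$ once we show that $\frac N2(1+32A)^{-1}\le\frac N2-w$. Inversion reverses the order of positive operators, so this follows from
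\begin{equation}\label{local}
2b^3A\ge\tilde w:=\frac w{1-2w/N}.
\end{equation}

On $x\le-N^{3/5}$ we have $\tilde w\le-1$. On $x\ge-2N^{3/5}$ we have $-4N^{3/5}\le w\le CN^{1/3}$, and thus $\tilde w\le(1-8N^{-2/5})w+o(1)$. By Lemma~\ref{l:airy} and $A\ge0$, the form of $2b^3A-\tilde w$ is at least $\delta/2$ on functions supported in the second region. The IMS localization error for these two regions is $\Oo(N\cdot N^{-6/5})=o(1)$. Hence \eqref{local} holds for large $N$. Since $\delta$ is arbitrary, \eqref{up} follows. \hfill$\Box$

\begin{remarks}
{\rm (a) By Theorem~\ref{t:large}(i), every asymptotically optimal sequence of stars satisfies $\mathcal E(\gamma)=\mathcal E_N+o(N)$.

(b) The value of $C_{\log}$ conjectured in \cite{BHS12} gives $\e^{2C_{\log}}=32\pi^3/(3\Gamma(\frac13)^6)$. Computer-assisted proofs of this conjecture were announced in \cite{OA26,MS26}. Theorem~\ref{t:large} does not depend on them.

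(c) We do not determine the exact maximizer for any $N\ge7$. Apart from the case $N=12$ of \cite{EK19}, this problem remains open. Theorem~\ref{t:seven} shows that it cannot be solved by simply taking over Thomson's configurations.}
\end{remarks}

\end{document}
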